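\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\wt}{\widetilde}
\newcommand{\rb}{\overline{r}}
\newcommand{\Ins}{I_{\mathrm{ns}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Reflection equation and FRT presentations]{The classical reflection equation and FRT presentations in all affine types}
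\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All solutions of the classical reflection equation are classified for the standard trigonometric r-matrix of every affine type, twisted or not. Up to explicit conjugations, they correspond to generalized Satake diagrams with parameters. For each solution, the non-standard classical Yang-Baxter algebra is identified with a fixed point subalgebra and is given a finite presentation. In type $A_1^{(1)}$ exactly five Lie algebras occur, and the generic one is the Onsager algebra.
\end{abstract}

\maketitle

\section{Introduction}

The Onsager algebra \cite{Ons} can be defined by the Dolan-Grady relations \cite{DG}, or as the fixed point subalgebra of the Chevalley involution of $\widehat{sl_2}$. Baseilhac, Belliard and Cramp\'e \cite{BBC} added a description of Faddeev-Reshetikhin-Takhtajan (FRT) type. There the generators are collected in a matrix $B(x)$ obeying one relation, which is built from the trigonometric r-matrix and a solution $k(x)$ of the classical reflection equation \cite{Sk,Skr}. For three particular solutions they obtained the Onsager, augmented Onsager and $sl_2$-invariant Onsager algebras. They asked which algebra belongs to the general four-parameter solution, and they proposed an extension to higher rank. The $sl_N$-Onsager algebra of \cite{UI} was then treated in \cite{BCP}. A $q$-analog in rank one, for the general non-diagonal K-matrix, has recently appeared \cite{BG}.

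A complete answer requires knowing all solutions of the reflection equation. Many are known. Quantum symmetric pairs \cite{Le,Ko}, and their extension to generalized Satake diagrams \cite{RV2}, produce trigonometric K-matrices \cite{AV}. Other solutions come from boundary affine Toda theory \cite{BCDR,BB}. Less is known in the converse direction. Regelskis and Vlaar \cite{RV1} listed all invertible solutions of the quantum equation for the vector representation of $U_q(\widehat{sl_N})$. Their list contains a large family of triangular solutions, and they asked which algebras underlie them. In finite type, Lu \cite{Lu} showed that the zeros of a closely related Poisson structure occur exactly in the spherical twisted conjugacy classes. We know of no classification with spectral parameter, classical or quantum, that covers all Lie types.

This paper gives one for the classical equation, assuming only that $k(x)$ is meromorphic. Every solution is brought by elementary conjugations to a normal form, which is unique up to a torus. The normal forms are in bijection with generalized Satake diagrams carrying parameters subject to two explicit conditions. Each solution yields an FRT presentation of a finitely presented subalgebra of the affine Kac-Moody algebra. The algebras so obtained include the fixed point subalgebras of all involutions of the second kind, in particular the generalized Onsager algebras \cite{UI,St} of all affine types. They also include affine electrical Lie algebras \cite{LP,BGG}. Triangular solutions give no further algebras. The three theorems of \cite{BBC} and the FRT presentation of \cite{BCP} concern special points of this classification.

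The plan is the following. Section 2 attaches an involution to each solution and proves the FRT presentation of its fixed point subalgebra (Theorem \ref{thm:FRT}). Section 3 contains the main result, the classification (Theorem \ref{thm:class}). Section 4 gives the finite presentations (Theorem \ref{thm:pres}) and settles the four-parameter problem for $\widehat{sl_2}$ (Theorem \ref{thm:sl2}). Section 5 lists some questions that remain.

\section{Classical reflection equation and Yang-Baxter algebras}

We first fix the r-matrix and show that every solution of the reflection equation defines a rational involution. The associated non-standard Yang-Baxter algebra is then identified.

\subsection{Loop algebras and the r-matrix}
Let $\g$ be a complex simple Lie algebra with a nonzero invariant form $(\,,)$. Let $\sigma$ be an automorphism of finite order $m$, and put $\varepsilon=e^{2\pi i/m}$, $\g^{(p)}=\ker(\sigma-\varepsilon^p)$ and $z=x^m$. Define
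\[
L=\bigoplus_{p\in\ZZ}\g^{(p)}x^p,\quad L^{\rm rat}=L\otimes\CC(z),\quad L^+=L\otimes\CC((z)),\quad L^-=L\otimes\CC((z^{-1})),
\]
with tensor products over $\CC[z,z^{-1}]$. On each of $L^\pm$, let $\langle u,v\rangle$ be the constant term of $(u(x),v(x))$.

By \cite[Theorem 8.5]{Kac}, $L$ is the quotient by its center of the derived Kac-Moody algebra $\cT$ of an affine Cartan matrix $(a_{ij})_{i,j\in I}$, and every affine type arises in this way. The Chevalley generators $e_i,f_i,h_i$ can be taken homogeneous in $x$, with $e_i$ of non-negative degree. Our convention is $a_{ij}=\alpha_j(h_i)$. Write $L=\n_-\oplus\h\oplus\n_+$ and, accordingly, $u=u_-+u_\h+u_+$ for $u\in L^\pm$. Let $\fb^\pm$ be the closure of $\h\oplus\n_\pm$ in $L^\pm$.

The root lattice is $Q$, the sets of positive and negative roots are $\Phi^\pm$, and the root spaces are $L_\beta$. An element of $Q$ vanishes on $\h$ if and only if it is a multiple of the null root. The simple reflections $w_j$ of the Weyl group $W$ lift to $\dot w_j=e^{\ad e_j}e^{-\ad f_j}e^{\ad e_j}$, and $\dot w$ is the product of these lifts along a reduced expression of $w$.

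Let $\Omega_\h$ be the Casimir tensor of $\h$. Let $(u_a)$ be a basis of root vectors of $\n_+$, with dual basis $(u^a)$ in $\n_-$. The standard trigonometric r-matrix is the rational function given by
\begin{equation}\label{eq:r}
r(x/y)=\begin{cases}\ \ \frac12\Omega_\h+\sum_a u_a(x)\otimes u^a(y),&|x|<|y|,\\[2pt]
-\frac12\Omega_\h-\sum_a u^a(x)\otimes u_a(y),&|x|>|y|.\end{cases}
\end{equation}
It satisfies $r(\varepsilon x)=\sigma_1r(x)$, where subscripts indicate tensor factors. Its poles are simple and lie at $x^m=1$. The residue at $x=1$ is a nonzero multiple of the Casimir tensor $\Omega$ of $\g$.

The cobracket $\Delta(u)=[u\otimes1+1\otimes u,r]$ is given by
\begin{equation}\label{eq:cob}
\Delta(h_i)=0,\qquad \Delta(e_i)=\tfrac12e_i\wedge H_{\alpha_i},\qquad\Delta(f_i)=\tfrac12f_i\wedge H_{\alpha_i}.
\end{equation}
Here $H_{\alpha_i}$ is the multiple of $h_i$ with $\langle H_{\alpha_i},h\rangle=\alpha_i(h)$. We extend $\lambda\mapsto H_\lambda$ linearly to $Q$. The same formulas define a cobracket on $\cT$, where $\lambda\mapsto H_\lambda$ is injective. The cocycle identity $\Delta[u,v]=u\cdot\Delta v-v\cdot\Delta u$ gives, in $L$ and in $\cT$,
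\begin{equation}\label{eq:cobroot}
\Delta(u)\in\tfrac12u\wedge H_\mu+\Lambda^2\n_+\qquad\text{for $u\in\n_+$ of weight $\mu$.}
\end{equation}

\subsection{Solutions as involutions}
\begin{defn}
Let $\zeta\in\CC^\times$. A \emph{k-matrix} is a meromorphic function $k$ on a connected open subset of $\CC^\times$, with values in $\Aut(\g)$, such that
\begin{equation}\label{eq:RE}
r(x/y)+k_1(x)k_2(y)\,r(y/x)=k_1(x)\,r\big(\zeta/(xy)\big)+k_2(y)\,r(xy/\zeta).
\end{equation}
\end{defn}
A rescaling of $x$ achieves $\zeta=1$, but it is convenient to leave $\zeta$ free.

\begin{lem}
A k-matrix is rational, and it satisfies $k(\varepsilon x)=\sigma k(x)\sigma$ and $k(x)k(\zeta/x)=1$.
\end{lem}
\begin{proof}
Fix a generic $y$ and write \eqref{eq:RE} as
\[
k_1(x)\big(k_2(y)r(y/x)-r(\zeta/(xy))\big)=k_2(y)r(xy/\zeta)-r(x/y).
\]
The tensor on which $k_1(x)$ acts is rational in $x$ and has a nondegenerate residue at $x=y$. It is therefore nondegenerate for generic $x$, so $k$ is rational. The residues of \eqref{eq:RE} at $x=\varepsilon y$ and at $y=\zeta/x$ give $\sigma_1\Omega=k_1(\varepsilon y)k_2(y)\sigma_1^{-1}\Omega$ and $k_1(x)\Omega=k_2(\zeta/x)\Omega$. Now use $A_2\Omega=A_1^{-1}\Omega$ for $A\in\Aut(\g)$.
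\end{proof}

It follows that
\begin{equation}\label{eq:theta}
(\theta u)(x)=k(x)\,u(\zeta/x)
\end{equation}
is an involution of $L^{\rm rat}$. It extends to mutually inverse isometric isomorphisms $L^\pm\to L^\mp$. As in \cite{Sch}, equation \eqref{eq:RE} becomes
\begin{equation}\label{eq:RE2}
(1-\theta)\otimes(1-\theta)\,r=0 .
\end{equation}
An involution \eqref{eq:theta} satisfying \eqref{eq:RE2} will be called a \emph{reflection}. It need not preserve $L$, since $k$ may have poles in $\CC^\times$. Define
\begin{gather*}
\fk=\{u\in L:\theta u=u\},\qquad \fa=\{u\in\fb^+:\ \theta u\in\fb^-,\ (\theta u)_\h=-u_\h\},\\
\rb_{12}(x,y)=r(x/y)-k_1(x)\,r\big(\zeta/(xy)\big).
\end{gather*}
Both $\fk$ and $\fa$ are Lie algebras. For $u\in L^+$, put
\begin{equation}\label{eq:pi}
\pi u=u_-+(\theta u)_++\tfrac12\big(u_\h+(\theta u)_\h\big)\in L .
\end{equation}

\begin{prop}\label{prop:pi}
An involution \eqref{eq:theta} of $L^{\rm rat}$ is a reflection if and only if $\pi(L^+)\subset\fk$. In that case $L^+=\fk\oplus\fa$, and $\pi$ is the projection onto $\fk$. Moreover $\Delta(\fk)\subset\fk\wedge L$, and
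\begin{equation}\label{eq:dual}
\fk=\{v\in L:\ \langle v,u\rangle=\langle v,\theta u\rangle\ \text{ for all }u\in\fa\}.
\end{equation}
\end{prop}
\begin{proof}
Expand $\rb=(1-\theta)_1r$ at $x=0$ and pair its first factor with $u$. By \eqref{eq:r}, and since $\theta$ is an isometry, the result is $(\pi u)(y)$. Thus \eqref{eq:RE2} means that $(1-\theta)\pi=0$. By inspection, $\pi$ is the identity on $\fk$ and has kernel $\fa$.

The operator $(1-\theta)\otimes(1-\theta)$ commutes with the action of $\fk$, so it kills $\Delta(\fk)$. Its kernel in $\Lambda^2L$ is $\fk\wedge L$.

Finally, the condition in \eqref{eq:dual} is automatic for $u\in\fk$. If it holds for $u\in\fa$, it holds for all $u\in L^+$, which says that $\theta v=v$. The converse is clear.
\end{proof}

\subsection{The algebra $\cB$}
Choose $N$ such that $\fa$ contains every element of $L^+$ of order greater than $N$ in $x$.

\begin{defn}
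For a reflection $\theta$, the Lie algebra $\cB(\theta)$ is generated by the components of $B(x)=\sum_{p\ge-N}x^pB_p$, where $B_p\in\g^{(p)}\otimes\cB(\theta)$. The relations are $\langle B,u\rangle=0$ for $u\in\fa$, and
\begin{equation}\label{eq:FRT}
[B_1(x),B_2(y)]=[\rb_{21}(y,x),B_1(x)]+[B_2(y),\rb_{12}(x,y)],
\end{equation}
expanded in the region $|x|<|y|\ll1$.
\end{defn}
The linear relations prescribe the shape of the matrix $B(x)$, as is done case by case in \cite{BBC}. The next proof is the usual R-bracket computation \cite{STS}.

\begin{thm}\label{thm:FRT}
For every reflection $\theta$, the assignment $B(x)\mapsto\rb(x,\cdot)$ is an isomorphism from $\cB(\theta)$ onto $\fk$.
\end{thm}
\begin{proof}
Write $B(u)=\langle B,u\rangle$. The linear relations say that $B(u)=B(\pi u)$. Pair \eqref{eq:FRT} with $u(x)\otimes v(y)$, for $u,v\in L$. The pairing of $\rb_{12}(x,y)$ with $u$ is $\pi u$. In $\rb_{21}(y,x)$, the term $r_{21}(y/x)$ is expanded by the second line of \eqref{eq:r}, so the pairing with $v$ is $\pi v-v$. Hence \eqref{eq:FRT} is equivalent to
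\[
[B(u),B(v)]=B\big([\pi u,v]+[u,\pi v-v]\big)=B\big([\pi u,\pi v]-[u-\pi u,v-\pi v]\big).
\]
Since $\fa$ is a subalgebra, the right side equals $B([\pi u,\pi v])$. These are the relations of $\fk$, and the isomorphism is $B(u)\mapsto\pi u$.
\end{proof}

\begin{rem}\label{rem:BBC}
Take $\g=sl_2$ with the trace form, $\sigma=1$, $\zeta=1$ and $k(x)u=-\kappa(x)u^t\kappa(x)^{-1}$. Then \eqref{eq:RE} is the reflection equation of \cite{BBC} for the matrix $\kappa$. The r-matrices used there are $2r$ and $2\rb$. Up to this factor, the map in Theorem \ref{thm:FRT} is that of \cite[Proposition 2.3]{BBC} with the central element set to zero.
\end{rem}

\section{Classification of the k-matrices}

In this section all reflections are determined. After stating the result, we bring an arbitrary reflection to normal form and read off its parameters. We then construct the normal form with given parameters, and finally prove its uniqueness.

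\subsection{Moves, reduced reflections and admissible data}
Let $T$ be the group of automorphisms $e_i\mapsto\lambda_ie_i$, $f_i\mapsto\lambda_i^{-1}f_i$. Each of them is the product of some $e^{\ad h}$, $h\in\h$, and a rescaling of $x$.

\begin{defn}
A \emph{move} replaces a reflection $\theta$ by $g^{-1}\theta g$, and thus $\fk$ by $g^{-1}\fk$, where one of the following holds for some $j\in I$ and $t\in\CC$:
\begin{itemize}
\item[(M0)] $g\in T$;
\item[(M1)] $g=e^{t\ad f_j}$ and $\fk\cap(\CC f_j+\CC h_j)\ne0$;
\item[(M2)] $g=e^{t\ad e_j}$ and $\fk\cap(\CC e_j+\CC h_j)\ne0$;
\item[(M3)] $g=\dot w_j^{\pm1}$ and $\fk\cap(\CC e_j+\CC f_j)\ne0$.
\end{itemize}
Two reflections are \emph{equivalent} if a sequence of moves connects them.
\end{defn}
A move does produce a reflection. Indeed, in the four cases $(g\otimes g)r-r$ is respectively $0$, $t\Delta(f_j)$, $t\Delta(e_j)$ and a multiple of $e_j\wedge f_j$. It lies in $\fk\wedge L$ by hypothesis, so $(1-\theta)\otimes(1-\theta)$ kills $(g\otimes g)r$. Moves are reversible, because $g$ preserves the plane occurring in its hypothesis.

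For $X\subsetneq I$, let $\g_X$ be the semisimple subalgebra generated by $e_j,f_j$ with $j\in X$, and let $w_X$ be the longest element of its Weyl group. Grade $L=\bigoplus_pL_p$, and likewise $\cT$, by giving $\alpha_i$ degree $0$ for $i\in X$ and degree $1$ otherwise. Then $L_0=\h+\g_X$. Let $L^+_{\ge p}\subset L^+$ and $L^-_{\le p}\subset L^-$ be the resulting filtrations. The null root has positive degree, so
\begin{equation}\label{eq:roots}
\text{two roots with the same degree and the same restriction to $\h$ are equal.}
\end{equation}

\begin{defn}
A reflection is \emph{reduced of type $X$} if $\g_X\subset\fk$ and $\theta(L^+_{\ge0})=L^-_{\le0}$.
\end{defn}

\begin{defn}\label{def:datum}
A \emph{datum} $(X,\tau,c,s)$ consists of:
\begin{itemize}
\item a subset $X\subsetneq I$ and a diagram automorphism $\tau$ with $\tau^2=1$ and $\alpha_{\tau j}=-w_X\alpha_j$ for $j\in X$;
\item scalars $c_i\in\CC^\times$ and $s_i\in\CC$ for $i\notin X$, with $s_i=0$ unless $i$ belongs to
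\[
\Ins=\{i\notin X:\ \tau i=i,\ a_{ij}=0\text{ for all }j\in X\}.
\]
\end{itemize}
Put $\rho_i=s_i^2+c_i$. The datum is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] There is no $i\notin X$ with $\tau i=i$ whose connected component in $X\cup\{i\}$ has type $A_2$.
\item[(A2)] $c_i=c_{\tau i}$ whenever $i\notin X$, $a_{i,\tau i}=0$ and $a_{ij}=0$ for all $j\in X$.
\item[(A3)] $\rho_is_j=0$ whenever $i,j\in\Ins$ and $a_{ij}$ is odd.
\end{itemize}
\end{defn}
Condition (A1) defines the generalized Satake diagrams of \cite{RV2}, and (A2) is familiar from \cite{Le,Ko,RV2}. For $X=\emptyset$ and $\tau=\mathrm{id}$, condition (A3) corresponds to the constraints on boundary parameters in \cite{BCDR,BB}.

A datum defines an automorphism $\nu$ of $\cT$, and of $L$, which fixes $\g_X$ pointwise and satisfies
\[
\nu f_i=c_i\dot w_Xe_{\tau i},\qquad \nu e_i=c_i^{-1}\dot w_Xf_{\tau i}\qquad(i\notin X).
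\]
(Impose these formulas for all $i\in I$, and choose $c_j$ for $j\in X$ so that $\nu f_j=f_j$.) It reverses degrees and acts on $Q$ as the involution $\varphi=-w_X\tau$, which negates the null root. Hence $\h=\h^\nu\oplus\h^{-\nu}$, where $\h^{\pm\nu}$ are the $\pm1$ eigenspaces. Put
\begin{equation}\label{eq:b}
\fm=\g_X+\h^\nu,\qquad b_i=f_i+\nu f_i+s_ih_i\quad(i\notin X),\qquad b_j=f_j\quad(j\in X).
\end{equation}

\begin{thm}\label{thm:class}
\textup{(a)} Every reflection is equivalent to a reduced reflection, which is unique up to conjugation by $T$.

\textup{(b)} Reduced reflections are in bijection with admissible data. The reflection attached to a datum is the unique one whose subalgebra $\fk$ is generated by $\fm$ and the $b_i$.
\end{thm}

For a reduced reflection we shall find $\fa=\h^{-\nu}\oplus L^+_{\ge1}$. The linear relations of $\cB(\theta)$ then say that $B(x)$ takes values in $\fm\oplus L^+_{\ge1}$. The k-matrix is recovered from the linear equations $k(x)v(\zeta/x)=v(x)$, for $v\in\fm$ and $v=b_i$.

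Two facts about a datum will be used repeatedly. First, for $\lambda\in Q$,
\begin{equation}\label{eq:van}
\lambda(\h^\nu)=0\iff\varphi\lambda=-\lambda .
\end{equation}
Indeed, the left side says that the $\varphi$-fixed element $\lambda+\varphi\lambda$ is a multiple of the null root. For $\lambda=\alpha_i$, the condition holds exactly when $i\in\Ins$. Second, for $i\notin X$,
\begin{equation}\label{eq:cobb}
\Delta(f_i+\nu f_i)\equiv\tfrac12(f_i+\nu f_i)\wedge H_{\alpha_i}\mod\fm\wedge L .
\end{equation}
This follows from \eqref{eq:cobroot}, since the degree one part of $\Lambda^2\n_+$ lies in $\g_X\wedge L$ and $H_{-\varphi\alpha_i}\equiv H_{\alpha_i}$ modulo $\h^\nu$. The same holds in $\cT$.

\subsection{Reduction to normal form}
The images of $\fb^+$ under the $\CC((z))$-linear automorphisms of $L^+$ are the Iwahori subalgebras. They are the chambers of the Bruhat-Tits building of $L^+$, whose Weyl group is $W$ \cite{IM,BT,Ti}. Let $d$ be the gallery distance. We use these standard facts.
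\begin{itemize}
\item The chambers adjacent to $\fb^+$ are the $e^{t\ad e_j}\dot w_j\fb^+$, with $j\in I$ and $t\in\CC$. For $t\neq0$, such a chamber equals $e^{t'\ad f_j}\fb^+$ for some $t'$.
\item $d(\fb^+,\dot w\fb^+)$ is the length of $w$.
\item If $C_0,\dots,C_\ell$ is a minimal gallery, then $C_0\cap C_\ell\subset C_1$.
\end{itemize}
The mirror statements hold for $L^-$, and a reflection induces an isomorphism between the two buildings. Put
\[
\ell(\theta)=d(\fb^+,\theta\fb^-)=d(\fb^-,\theta\fb^+).
\]

\begin{lem}\label{lem:first}
Let $\fb^+=C_0,\dots,C_\ell=\theta\fb^-$ be a minimal gallery with $\ell\ge1$ and $C_1=e^{t\ad e_j}\dot w_j\fb^+$. Then $\fk$ contains $v=f_j+\frac t2\langle e_j,f_j\rangle H_{\alpha_j}$.
\end{lem}
\begin{proof}
We have $\fa\subset C_0\cap C_\ell\subset C_0\cap C_1=e^{t\ad e_j}(\fb^+\cap\dot w_j\fb^+)$. So each $u\in\fa$ equals $h-t\alpha_j(h)e_j$, for some $h\in\h$, plus terms in the other positive root spaces. Also $\theta u\in\fb^-$ has Cartan component $-h$. Therefore
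\[
\langle v,u\rangle=-\tfrac t2\langle e_j,f_j\rangle\alpha_j(h)=\langle v,\theta u\rangle ,
\]
and \eqref{eq:dual} applies.
\end{proof}

The next argument resembles the use of cyclic shifts for conjugacy classes in Coxeter groups \cite{GP}.

\begin{prop}\label{prop:red}
If $\ell=\ell(\theta)$ is minimal in the equivalence class of $\theta$, then $\theta$ is reduced.
\end{prop}
\begin{proof}
Put $N(w)=\Phi^+\cap w\Phi^-$. We prove the following claim by induction on $p\le\ell$, simultaneously for all minimal members of the class. For any minimal gallery $\fb^+=C_0,\dots,C_\ell=\theta\fb^-$, one has $C_p=\dot w\fb^+$ for some $w\in W$, and $L_{-\beta}\subset\fk$ for all $\beta\in N(w)$.

The case $p=0$ is trivial. Let $p\ge1$ and write $C_1=e^{t\ad e_j}\dot w_j\fb^+$. Suppose that $t\ne0$. Then $C_1=g\fb^+$ with $g=e^{t'\ad f_j}$, and Lemma \ref{lem:first} allows the move (M1). Since $g\fb^-=\fb^-$, we get $\ell(g^{-1}\theta g)=d(C_1,C_\ell)=\ell-1$, a contradiction.

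Hence $t=0$ and $f_j\in\fk$. The move (M3) gives $\theta'=\dot w_j^{-1}\theta\dot w_j$. Applying $\dot w_j^{-1}$ to
\[
C_1,\ \dots,\ C_\ell,\ \theta\dot w_j\fb^-
\]
gives a gallery of length $\ell$ from $\fb^+$ to $\theta'\fb^-$. As $\ell(\theta')\ge\ell$, this gallery is minimal and $\ell(\theta')=\ell$. By induction, $\dot w_j^{-1}C_p=\dot w_*\fb^+$ for some $w_*$ of length $p-1$, with $L_{-\beta}\subset\dot w_j^{-1}\fk$ for $\beta\in N(w_*)$. The element $w=w_jw_*$ has length $p$, so $N(w)=\{\alpha_j\}\cup w_jN(w_*)$. The claim follows.

For $p=\ell$ we obtain $\theta\fb^-=\dot w\fb^+$, with $L_{-\beta}\subset\fk$ for $\beta\in N(w)$. The mirror argument, using (M2), gives $\theta\fb^+=\dot w'\fb^-$, with $L_\beta\subset\fk$ for $\beta\in N(w')$.

If $\beta\in\Phi^+$ and $L_\beta\subset\fk$, then $L_\beta=\theta L_\beta\not\subset\theta\fb^-$, so $\beta\in N(w)$. Thus $N(w')\subset N(w)$. Both sets have $\ell$ elements, so they are equal. We conclude that
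\[
N(w)=\{\beta\in\Phi^+:L_\beta\subset\fk\},\qquad L_{-\beta}\subset\fk\ \text{ for }\beta\in N(w).
\]

Let $X=\{j:\alpha_j\in N(w)\}$ be the left descent set of $w$. It is a proper subset of $I$. We have $\g_X\subset\fk$, so $\dot w_X\fk=\fk$. Write $w=w_Xw''$, where the lengths add and $w''$ has no left descent in $X$. If $j$ were a left descent of $w''$, then $w_X\alpha_j\in N(w)$. This would give $e_j\in\fk$ and $j\in X$, which is impossible. Hence $w=w_X$, and
\[
\theta(L^-_{\le0})=\theta(\fb^-+\g_X)=\dot w_X\fb^++\g_X=L^+_{\ge0}.\qedhere
\]
\end{proof}

\subsection{The datum of a reduced reflection}
\begin{prop}\label{prop:datum}
Let $\theta$ be reduced of type $X$. There is a unique datum $(X,\tau,c,s)$ with $\fm\subset\fk$ and $b_i\in\fk$ for all $i$. These elements generate $\fk$, and $\fa=\h^{-\nu}\oplus L^+_{\ge1}$. The subalgebra $\fk$ determines $\theta$.
\end{prop}
\begin{proof}
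The filtration of $L^+$ is recovered from $L^+_{\ge0}$ by the rules $L^+_{\ge1-p}=(L^+_{\ge p})^\perp$ and, for $p\geq1$, $L^+_{\ge p+1}=\overline{[L^+_{\ge1},L^+_{\ge p}]}$. The same is true for $L^-$. So $\theta(L^+_{\ge p})=L^-_{\le-p}$ for all $p$. The associated graded map is an automorphism $\nu$ of $L$ with $\nu L_p=L_{-p}$.

The map $\nu$ fixes $\g_X$ pointwise and preserves the center of $L_0$, hence it preserves $\h$. Also $\dot w_X^{-1}\nu$ maps $\n_-$ onto $\n_+$. By \eqref{eq:roots} it sends each $f_i$ to a root vector, which lies outside $[\n_+,\n_+]$. So $\nu f_i=c_i\dot w_Xe_{\tau i}$ for a diagram automorphism $\tau$, and $\alpha_{\tau j}=-w_X\alpha_j$ for $j\in X$.

For $u\in L^+_{\ge0}$ with degree zero part $u_0$, we have $\theta u\in\nu u_0+L^-_{\le-1}$. The definition of $\fa$ then gives $\fa=\h^{-\nu}\oplus L^+_{\ge1}$. For $h\in\h$, formula \eqref{eq:pi} gives $\pi h=\frac12(h+\nu h)\in\fk$. This element is fixed by $\theta$, hence by $\nu$. Therefore $\nu^2=1$ on $\h$ and $\h^\nu\subset\fk$. Since the $\alpha_i$ have distinct restrictions to $\h$, we get $\tau^2=1$.

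Let $i\notin X$. Then $\pi f_i\in f_i+\nu f_i+L_0$ and $L_0=\fm\oplus\h^{-\nu}$. So $\fk$ contains $b_i=f_i+\nu f_i+t_i$ for some $t_i\in\h^{-\nu}$. For $h\in\h^\nu$,
\[
[h,b_i]+\alpha_i(h)b_i=\alpha_i(h)t_i\in\fk\cap\fa=0 .
\]
By \eqref{eq:van}, $t_i=0$ unless $i\in\Ins$. If $i\in\Ins$, then \eqref{eq:cobb} and $\Delta(\fk)\subset\fk\wedge L$ give $t_i\wedge H_{\alpha_i}\in\fk\wedge L$. Both factors lie in $\h^{-\nu}$, which injects into $L/\fk$. Hence $t_i=s_ih_i$ for a scalar $s_i$.

The datum is unique because $\fk\cap L^+_{\ge0}=\fm\subset L_0$. By considering terms of lowest degree, one sees that the subalgebra generated by $\fm$ and the $b_i$ spans $L^+$ together with $\fa$. It therefore equals $\fk$.

Finally, $L^+$ is the sum of $\fk$ and the lattice $L^+_{\ge0}$. So $\fk$ spans $L^+$ over $\CC((z))$, and $L^{\rm rat}$ over $\CC(z)$. Since $\nu(zu)=\zeta^mz^{-1}\nu(u)$, the datum determines $\zeta^m$. Then $\theta$ is the unique map fixing $\fk$ that is semilinear for $z\mapsto\zeta^m/z$.
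\end{proof}

\subsection{The Serre relations}\label{sec:Serre}
Fix a datum and work in $\cT$. Let $\wt\h$ be the span of the $h_i$ in $\cT$, and put
\[
\wt\fm=\g_X+\wt\h^\nu,\qquad\wt\fa=\wt\h^{-\nu}\oplus\cT_{\ge1}.
\]
Let $\wt\fk$ be generated by $\wt\fm$ and the $b_i$. We use a filtration and the cobracket, following the method of Letzter and Kolb \cite{Le,Ko}. For $s=0$, the decomposition in Proposition \ref{prop:iwa} is due to Regelskis and Vlaar \cite{RV2}.

The degree of a Lie monomial in the $b_i$, $i\in I$, is the number of its factors with $i\notin X$. Let $F_p$ be the span of $\wt\fm$ and the monomials of degree at most $p$, and let $F_{-1}=0$. We have
\begin{equation}\label{eq:relm}
[h,b_i]=-\alpha_i(h)b_i,\qquad[e_j,b_i]=0\qquad(h\in\wt\h^\nu,\ j\in X,\ i\notin X).
\end{equation}
It follows that $[F_p,F_q]\subset F_{p+q}$ and $\wt\fk=\bigcup_pF_p$. A monomial $M(b)$ of degree $p\ge1$ equals $M(f)+\nu M(f)$ plus terms of degree strictly between $-p$ and $p$. Hence the component of degree $-p$ defines a surjection
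\begin{equation}\label{eq:lead}
F_p/F_{p-1}\longrightarrow\cT_{-p}\qquad(p\geq 1).
\end{equation}

For $i\ne j$, put $S_{ij}=(\ad b_i)^{1-a_{ij}}b_j$ and $\lambda_{ij}=(1-a_{ij})\alpha_i+\alpha_j$. Let $p_{ij}$ be the degree of $\lambda_{ij}$. If $i\in X$, or if $j\in X$ and $a_{ij}=0$, then $S_{ij}=0$, because $\nu$ fixes $\g_X$ and $s_lh_l$ commutes with $\g_X$ for $l\notin X$. In the remaining cases $p_{ij}\ge2$. We call one of these remaining pairs $(i,j)$ \emph{critical} if $\varphi\lambda_{ij}=-\lambda_{ij}$.

\begin{lem}\label{lem:crit}
For each critical pair, $S_{ij}\in F_{p_{ij}-1}+\xi_{ij}$ with $\xi_{ij}\in\wt\h^{-\nu}$. If the datum is admissible, all $\xi_{ij}$ vanish. Otherwise, some $\xi_{ij}$ has nonzero image in $L$.
\end{lem}
\begin{proof}
For $l\notin X$, the support of $w_X\alpha_l-\alpha_l$ is the union of the components of $X$ adjacent to $l$. This leaves three kinds of critical pairs.

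\emph{Case 1: $j\in X$.} The pair is critical when $(1-a_{ij})(w_X\alpha_{\tau i}-\alpha_i)=2\alpha_j$. This means $\tau i=i$, $a_{ij}=-1$ and $w_X\alpha_i=\alpha_i+\alpha_j$, which is exactly the configuration excluded by (A1). Then $b_i=f_i\pm c_i[e_j,e_i]$, and a computation in $sl_3$ gives $S_{ij}=\pm c_i(2h_i+h_j)$. This lies in $\wt\h^{-\nu}$ and is nonzero in $L$.

If $j\notin X$, the pair is critical exactly when neither $i$ nor $j$ is adjacent to $X$ and one of the next two cases holds.

\emph{Case 2: $j=\tau i$ and $a_{ij}=0$.} Then $S_{ij}=c_ih_j-c_jh_i$ and $h_i-h_j\in\wt\fm$. So we may take $\xi_{ij}=\frac12(c_i-c_j)(h_i+h_j)$. It vanishes, in $\cT$ or in $L$, exactly when $c_i=c_j$. This is (A2).

\emph{Case 3: $i,j\in\Ins$.} Put $a=-a_{ij}$, $D=\ad b_i$ and
\begin{equation}\label{eq:P}
P_{ij}(t)=\prod_{l=0}^{a}\big(t-(a-2l)\sqrt{\rho_i}\big).
\end{equation}
The element $b_i=f_i+c_ie_i+s_ih_i$ lies in the $i$-th copy of $sl_2$, and $P_{ij}$ is its characteristic polynomial on the irreducible module of dimension $a+1$. Each of $e_j$ and $f_j$ generates such a module. Therefore
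\[
S_{ij}\equiv P_{ij}(D)b_j=s_jP_{ij}(D)h_j\mod F_{p_{ij}-1}.
\]
A computation with $2\times2$ matrices gives
\begin{equation}\label{eq:D2}
D^2h_j=2a_{ji}(\rho_ih_i-s_ib_i),\qquad D^3h_j=4\rho_iDh_j .
\end{equation}
If $a$ is even, then $P_{ij}(D)h_j=0$; for $a=0$ this is because $Dh_j=0$. If $a$ is odd and $\rho_i=0$, then $P_{ij}(D)h_j=D^{a+1}h_j\in\CC b_i$. In both situations we take $\xi_{ij}=0$.

If $a$ is odd and $\rho_i\ne0$, then $P_{ij}$ is even, and \eqref{eq:D2} shows that $P_{ij}(D)b_j$ is congruent modulo $\CC b_i$ to
\[
\xi_{ij}=s_j\Big(P_{ij}(0)h_j+\tfrac12a_{ji}\big(P_{ij}(2\sqrt{\rho_i})-P_{ij}(0)\big)h_i\Big).
\]
Here $\alpha_i(\xi_{ij})=s_ja_{ji}P_{ij}(2\sqrt{\rho_i})$, which vanishes only for $s_j=0$. This is (A3).
\end{proof}

For a reduced reflection $\fk\cap\h^{-\nu}=0$. Lemma \ref{lem:crit} therefore shows that \emph{the datum of a reduced reflection is admissible}. The next result shows that there is no other obstruction.

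\begin{prop}\label{prop:iwa}
For an admissible datum, $S_{ij}\in F_{p_{ij}-1}$ for all $i\neq j$, and the maps \eqref{eq:lead} are bijective. Moreover $\cT=\wt\fk\oplus\wt\fa$ and $\Delta(\wt\fk)\subset\wt\fk\wedge\cT$.
\end{prop}
\begin{proof}
By \eqref{eq:cobb}, $\Delta(b_i)\equiv\frac12b_i\wedge H_{\alpha_i}$ modulo $\wt\fm\wedge\cT$, with equality for $i\in X$. Also $\Delta(\wt\fm)\subset\wt\fm\wedge\cT$. The cocycle identity gives $\Delta(F_q)\subset F_q\wedge\cT$ for all $q$.

Let $i\notin X$ and $\mu=l\alpha_i+\alpha_j$, and let $q$ be the degree of $Y=(\ad b_i)^lb_j$. We claim that
\begin{equation}\label{eq:cobY}
\Delta(Y)\equiv\tfrac12Y\wedge H_\mu\mod F_{q-1}\wedge\cT .
\end{equation}
This holds for $l=0$. If it holds for $Y$, then modulo $F_q\wedge\cT$,
\[
2\Delta[b_i,Y]\equiv[b_i,Y]\wedge H_{\mu+\alpha_i}+Y\wedge[b_i,H_\mu]-b_i\wedge[Y,H_{\alpha_i}].
\]
The last two terms lie in $F_q\wedge\cT$; when $q=0$, use $[Y,H_{\alpha_i}]\in\wt\fm$. This proves \eqref{eq:cobY}.

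The Serre relations are defining relations for the subalgebra generated by the $f_i$ \cite[Theorem 9.11]{Kac}. So \eqref{eq:lead} is injective in degree $p$, provided that $S_{ij}\in F_{p_{ij}-1}$ whenever $p_{ij}\le p$. We prove these inclusions by induction on $p=p_{ij}$. By the remarks before Lemma \ref{lem:crit}, we may assume $i\notin X$ and $p\ge2$.

The induction hypothesis gives $\cT_{\ge1-p}=F_{p-1}\oplus\wt\fa$. The components of $S_{ij}$ of degrees $\pm p$ vanish. Hence $S_{ij}\in F_{p-1}+\xi$ for a unique $\xi\in\wt\fa$, and $\xi$ has components of degree less than $p$ only. With $\lambda=\lambda_{ij}$, formula \eqref{eq:cobY} gives
\[
\Delta(\xi)\equiv\tfrac12\xi\wedge H_\lambda\mod F_{p-1}\wedge\cT .
\]
Both sides lie in the exterior square of $\wt\h\oplus\n_+$. The image of $\wt\h\oplus\n_+$ in $\cT/F_{p-1}$ is isomorphic to $\wt\fa$, so we get an equality in $\Lambda^2\wt\fa$.

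Let $\xi_\mu$ be a nonzero component of $\xi$ of weight $\mu\ne0$. By \eqref{eq:cobroot}, comparing components in $\cT_\mu\wedge\wt\h^{-\nu}$ gives $H_\mu-H_\lambda\in\wt\h^\nu$. This means $\mu-\varphi\mu=\lambda-\varphi\lambda$. Taking degrees, we find that $\mu$ has degree $p$, a contradiction. Thus $\xi\in\wt\h^{-\nu}$.

By \eqref{eq:relm}, $\wt\h^\nu$ acts on $S_{ij}$ with weight $-\lambda$. It preserves $F_{p-1}$ and $\wt\fa$, so it acts on $\xi$ with the same weight. By \eqref{eq:van}, $\xi=0$ unless $(i,j)$ is critical. In the critical case $\xi=0$ by Lemma \ref{lem:crit}. This completes the induction, and $\cT=\wt\fk\oplus\wt\fa$ follows.
\end{proof}

\subsection{Construction of the k-matrix}
We obtain $\theta$ from the Lagrangian subalgebra of the double that is attached to a coideal \cite{Dr}.

\begin{prop}\label{prop:exist}
Every admissible datum is the datum of a reduced reflection.
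\end{prop}
\begin{proof}
The center of $\cT$ lies in $\wt\h^{-\nu}$, so $\wt\fk$ maps isomorphically onto its image $\fk\subset L$. Put $\fa^+=\h^{-\nu}\oplus L^+_{\ge1}$ and $\fa^-=\h^{-\nu}\oplus L^-_{\le-1}$. By Proposition \ref{prop:iwa}, $L^+=\fk\oplus\fa^+$. The component of degree $p$ of an element of $F_p$ is $\nu$ applied to its component of degree $-p$. So we also have $L^-=\fk\oplus\fa^-$, and $\fk/\fm\to L/L_{\le0}$ is bijective.

Give $L^+\oplus L^-$ the invariant form $\langle u,v\rangle-\langle u',v'\rangle$. It is the direct sum of two isotropic subalgebras, namely the diagonal copy of $L$ and
\[
L^\vee=\{(u,u')\in\fb^+\times\fb^-:\ u_\h=-u'_\h\}.
\]
The form identifies $L^\vee$ with the dual of $L$. By \eqref{eq:r}, the bracket of $L^\vee$ is, up to sign, dual to $\Delta$. Since $\Delta(\fk)\subset\fk\wedge L$, the annihilator $\fk^\perp\subset L^\vee$ is a subalgebra.

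The space $\Gamma=\fk\oplus\fk^\perp$ is its own orthogonal. The alternating form $\langle[\cdot,\cdot],\cdot\rangle$ vanishes on $\Gamma$, since among three arguments taken from the two summands, two lie in the same subalgebra. So $\Gamma$ is a subalgebra.

Orthogonality to $\fm$ gives $\fk^\perp\subset\fa^+\times\fa^-$. Given $u\in\fa^+$, the pair $(u,-u_\h+u'')$ with $u''\in L^-_{\le-1}$ lies in $\fk^\perp$ exactly when
\[
\langle v,u''\rangle=\langle v,u+u_\h\rangle\qquad\text{for all }v\in\fk .
\]
The right side is a linear form on $\fk/\fm\cong L/L_{\le0}$, and $L^-_{\le-1}$ is the dual of this space. So there is exactly one solution $u''$. The same holds with the two factors exchanged. Hence $\Gamma$ is the graph of an isometric Lie algebra isomorphism $\theta:L^+\to L^-$, which fixes $\fk$ pointwise and maps $\fa^+$ onto $\fa^-$.

The Lie algebras $L^\pm$ are central simple over $\CC((z^{\pm1}))$, so these fields are their centroids. Thus $\theta$ is semilinear for a $\CC$-linear isomorphism $\iota:\CC((z))\to\CC((z^{-1}))$. It preserves the valuation, since the units of the valuation ring are the nonzero elements having roots of every order. The map $\theta$ intertwines the Killing forms over the two fields and is an isometry, so $\iota$ preserves constant terms.

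Write $\iota(z)=\eta z^{-1}(1+\eta'z^{-p}+\cdots)$ with $p\geq1$. The constant term of $\iota(z^{-p})$ is $-p\eta'\eta^{-p}$, and it must vanish. Therefore $\iota(z)=\eta/z$.

As in Proposition \ref{prop:datum}, $\fk$ contains a $\CC(z)$-basis of $L^{\rm rat}$. So $\theta$ restricts to an involution of $L^{\rm rat}$. Choose $\zeta$ with $\zeta^m=\eta$ and extend scalars to $\CC(x)$. Then $\theta$ takes the form \eqref{eq:theta} with $k$ rational.

By \eqref{eq:pi}, $\pi u$ is the component of $(u,\theta u)\in\Gamma$ in the diagonal copy of $L$, so it lies in $\fk$. By Proposition \ref{prop:pi}, $\theta$ is a reflection with fixed point subalgebra $\fk$. It maps $L^+_{\ge0}=\fm\oplus\fa^+$ onto $L^-_{\le0}$, so it is reduced. Its datum is the given one, by the uniqueness in Proposition \ref{prop:datum}.
\end{proof}

\subsection{Uniqueness of the normal form}
\begin{prop}\label{prop:uniq}
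Equivalent reduced reflections are conjugate under $T$.
\end{prop}
\begin{proof}
Put $\fp_j=\fb^++\CC f_j$. Let $\cS$ be the group of holomorphic maps $\psi:\CC^\times\to\Aut(\g)$ that are meromorphic at $0$, satisfy $\psi(\varepsilon x)=\sigma\psi(x)\sigma^{-1}$, and preserve $\fb^+$ and every $\fp_j$. It is normalized by $T$. Both $\cS$ and the reflections act on meromorphic loops on $\CC^\times$.

Let $\theta'=g^{-1}\theta g$ be a move (M1), (M2) or (M3) at the node $j$. We show that $\theta'=\psi^{-1}\theta\psi$ for some $\psi\in\cS$. For $v\in\fk\cap\fp_j$, the loop $e^{\ad v(x)}$ is holomorphic on $\CC^\times$ and commutes with $\theta$. It is meromorphic at $0$, because $\ad v$ preserves the lattice $\fp_j$. These loops generate a subgroup $K$ of the parahoric group with Lie algebra $\fp_j$.

The group $K$ acts on the projective line of chambers $C\subset\fp_j$. The orbit of $C$ is open when $\fk\cap\fp_j\not\subset C$. By Proposition \ref{prop:pi}, applied to $\theta$ and to $\theta'$, both $\fb^+$ and $g\fb^+$ satisfy this condition. The chambers satisfying it form a cofinite, hence connected, set, so they form a single orbit. Thus $g=q\psi$ with $q\in K$ and $\psi$ in the Iwahori subgroup. Then $\psi\in\cS$ and $\theta'=\psi^{-1}\theta\psi$.

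Now let $\theta,\theta'$ be equivalent and reduced, of types $X,X'$. After conjugating by $T$, we have $\theta'=\psi^{-1}\theta\psi$ with $\psi\in\cS$. That is,
\[
\psi(x)=k(x)\,\psi(\zeta/x)\,k'(x)^{-1},
\]
where $k'$ is the k-matrix of $\theta'$. So $\psi$ and $\psi^{-1}$ are meromorphic at $\infty$ as well. Hence $\psi$ is an isometric automorphism of $L$, and $\psi\fk'=\fk$.

We have $\fk\cap(\fb^+)^\perp=\g_X\cap\n_+$, and this is contained in $\fp_j^\perp$ exactly when $j\notin X$. Therefore $X=X'$. The map $\psi$ preserves $L^+_{\ge0}$ and, since $\psi=\theta\psi\theta'$, also $L^-_{\le0}$. So it preserves both filtrations, and hence the grading.

In particular, $\psi$ preserves the Borel subalgebra $\h\oplus(\g_X\cap\n_+)$ of $L_0$. The group $\exp\ad(\g_X\cap\n_+)$ lies in $\cS$ and commutes with $\theta$. Multiplying $\psi$ by one of its elements, we may assume $\psi\h=\h$. As $\psi$ preserves each line $\fp_j/\fb^+$, it fixes each $\alpha_j$ and so fixes $\h$ pointwise. By \eqref{eq:roots}, it preserves the lines $\CC e_j$ and $\CC f_j$. Thus $\psi\in T$.
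\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Part (a) follows from Propositions \ref{prop:red} and \ref{prop:uniq}. For (b), Proposition \ref{prop:datum} maps reduced reflections injectively to data. By Lemma \ref{lem:crit} and Proposition \ref{prop:exist}, the image is the set of admissible data.
\end{proof}

\section{The Onsager algebras and their relatives}

We now present the algebras $\cB(\theta)$ by finitely many generators and relations. The split case and the case of $\widehat{sl_2}$ are then described explicitly.

\subsection{Finite presentations}
\begin{thm}\label{thm:pres}
Let $\theta$ be any reflection, and let $(X,\tau,c,s)$ be the datum of an equivalent reduced reflection. Then $\cB(\theta)$ is isomorphic to the subalgebra $\wt\fk$ of $\cT$. It is generated by $\wt\fm$ and the $b_i$, $i\notin X$. The defining relations are those of $\wt\fm$, the relations \eqref{eq:relm}, and, for each $i\neq j$, one relation expressing $S_{ij}$ as an element of $F_{p_{ij}-1}$.

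If $X=\emptyset$ and $\tau=\mathrm{id}$, then $\wt\fm=0$ and the relations are
\begin{equation}\label{eq:split}
P_{ij}(\ad b_i)\,b_j=\begin{cases}-2a_{ji}s_is_j\,b_i&\text{if }a_{ij}=-1,\\0&\text{otherwise,}\end{cases}
\end{equation}
for $i\neq j$, with $P_{ij}$ given by \eqref{eq:P}.
\end{thm}
\begin{proof}
Equivalent reflections have conjugate fixed point subalgebras, so $\cB(\theta)\cong\wt\fk$ by Theorems \ref{thm:FRT} and \ref{thm:class}. The relations hold in $\wt\fk$ by Proposition \ref{prop:iwa}.

Filter the Lie algebra defined by these relations as in Section \ref{sec:Serre}. Its graded piece of degree $0$ is a quotient of $\wt\fm$. By the Serre presentation, its graded piece of degree $p\ge1$ is a quotient of $\cT_{-p}$. Since \eqref{eq:lead} is bijective, the surjection onto $\wt\fk$ is injective. Formula \eqref{eq:split} follows from Case 3 of Lemma \ref{lem:crit}, together with \eqref{eq:D2} and (A3).
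\end{proof}

\begin{cor}
The fixed point subalgebra of any involution of the second kind of an affine Kac-Moody algebra $\cT$ has an FRT presentation.
\end{cor}
\begin{proof}
By \cite{KW}, see also \cite[Theorem 2.7]{Ko}, such an involution is conjugate to the automorphism $\nu$ of some datum, in which we take $s=0$. Then $\wt\fk\subset\cT^\nu$ and $\cT^\nu\cap\wt\fa=0$. So the datum is admissible by Lemma \ref{lem:crit}, and $\wt\fk=\cT^\nu$ by Proposition \ref{prop:iwa}.
\end{proof}

For $X=\emptyset$, $\tau=\mathrm{id}$ and $s=0$, the relations \eqref{eq:split} define the generalized Onsager algebras \cite{UI,St}. In the simply laced case there is just one alternative.

\begin{cor}
Suppose that $a_{ij}\in\{0,-1\}$ for $i\ne j$, and let $X=\emptyset$, $\tau=\mathrm{id}$. After rescaling the generators, $\cB(\theta)$ is defined by $[b_i,b_j]=0$ for non-adjacent nodes and by one of the two systems
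\[
[b_i,[b_i,b_j]]=b_j\qquad\text{or}\qquad[b_i,[b_i,b_j]]=-2b_i\qquad(i,j\text{ adjacent}).
\]
Both possibilities occur.
\end{cor}
\begin{proof}
If $s_j\neq0$, then (A3) gives $\rho_i=0$, and hence $s_i\ne0$, at every neighbor $i$ of $j$. So either all $s_i$ vanish or all $\rho_i$ vanish, and both choices are admissible. Rescale $b_i$ by $c_i^{-1/2}$ in the first case and by $\sqrt{-1}/s_i$ in the second.
\end{proof}
The second system defines the electrical Lie algebra of Lam and Pylyavskyy \cite{LP}. Its embedding in a Kac-Moody algebra is known from \cite{BGG}, and its relation to reflection equations is studied in \cite{AMS}.

\subsection{The general k-matrix of $\widehat{sl_2}$}
We use the conventions of Remark \ref{rem:BBC}, with $e_1=E_{12}$, $f_1=E_{21}$, $e_0=xE_{21}$ and $f_0=x^{-1}E_{12}$. By \cite[Proposition 3.2]{BBC}, the general solution is, up to a scalar function,
\[
\kappa(x)=\begin{pmatrix}\alpha(x-1/x)&\beta+\gamma/x\\-\beta-\gamma x&\delta(x-1/x)\end{pmatrix}.
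\]
It is invertible unless $\alpha\delta=\beta=\gamma=0$, a case which we exclude.

\begin{thm}\label{thm:sl2}
The algebra $\cB(\theta)$ attached to $\kappa$ is as follows.
\begin{itemize}
\item[(i)] If $\alpha\delta\ne0$, it is generated by $A_0,A_1$ with the defining relations
\begin{align*}
[A_0,[A_0,[A_0,A_1]]]&=(\beta^2-4\alpha\delta)[A_0,A_1],\\
[A_1,[A_1,[A_1,A_0]]]&=(\gamma^2-4\alpha\delta)[A_1,A_0].
\end{align*}
It is the Onsager algebra if and only if both coefficients are nonzero.
\item[(ii)] If $\alpha\delta=0$ and $\beta\gamma\ne0$, it is the augmented Onsager algebra.
\item[(iii)] If $\alpha\delta=0$ and $\beta\gamma=0$, it is the $sl_2$-invariant Onsager algebra.
\end{itemize}
Exactly five isomorphism classes occur, three of them in case \textup{(i)}.
\end{thm}
\begin{proof}
Let $\alpha\delta\neq0$. At $x=0$, the matrix $x\kappa(x)$ is regular, invertible and upper triangular. So $\theta\fb^-=\fb^+$, and $\theta$ is reduced with $X=\emptyset$. The matrices
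\[
A_0=\begin{pmatrix}\beta/2&-\alpha/x\\\delta x&-\beta/2\end{pmatrix},\qquad A_1=\begin{pmatrix}\gamma/2&\alpha\\-\delta&-\gamma/2\end{pmatrix}
\]
satisfy $A_i(x)\kappa(x)+\kappa(x)A_i(1/x)^t=0$, so they lie in $\fk$. Hence $\tau=\mathrm{id}$, $A_0=-\alpha b_0$ and $A_1=-\delta b_1$. The relations in (i) are then \eqref{eq:split}.

Let $\alpha\delta=0$. Conjugation by $g\in SL_2(\CC[x,x^{-1}])$ replaces $\kappa(x)$ by $g(x)\kappa(x)g(1/x)^t$. If $\alpha=0$, the choices $g=1+tE_{21}$ and $g=1+txE_{21}$ change $\delta$ into $\delta-t\gamma$ and $\delta+t\beta$ respectively, and leave the other parameters fixed. If $\delta=0$, the choices $g=1+tE_{12}$ and $g=1+tx^{-1}E_{12}$ act on $\alpha$ in the same way. So we may assume $\alpha=\delta=0$.

Put $\chi(x)=\beta+\gamma/x$ and $\omega=x+1/x$. Then $(\theta u)(x)$ is the conjugate of $u(1/x)$ by $\mathrm{diag}(\chi(x),\chi(1/x))$. A function invariant under $x\mapsto1/x$ cannot have a simple pole as its only pole in $\CC^\times$. It follows that $\fk$ is the free $\CC[\omega]$-module with basis $h_1$, $E=\chi(x)E_{12}$, $F=\chi(1/x)E_{21}$, where
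\[
[h_1,E]=2E,\qquad[h_1,F]=-2F,\qquad[E,F]=(\beta^2+\gamma^2+\beta\gamma\,\omega)h_1 .
\]
After an affine change of $\omega$ and a rescaling of $E$, this Lie algebra depends only on whether $\beta\gamma=0$. The cases $\beta=\gamma$ and $\gamma=0$ are the augmented and $sl_2$-invariant Onsager algebras, by \cite[Theorems 2 and 3]{BBC}.

The abelianization has dimension $2$, $1$, $0$ in cases (i), (ii), (iii). In case (i), rescaling and exchanging the generators leaves at most three algebras, according to the number of vanishing coefficients. Let $\fk^{(1)}$ and $\fk^{(2)}$ be the first two derived algebras. The relations give
\[
\fk^{(1)}/\fk^{(2)}\cong\CC[u,v]/(u^2-\beta^2+4\alpha\delta,\ v^2-\gamma^2+4\alpha\delta),
\]
where $A_0,A_1$ act by $u,v$. The action of $\fk$ is diagonalizable exactly when no coefficient vanishes, and nilpotent exactly when both vanish. So the three algebras are pairwise non-isomorphic. The first is the Onsager algebra in its Dolan-Grady form.
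\end{proof}

\section{Concluding remarks}

For the standard trigonometric r-matrices, Theorems \ref{thm:FRT}--\ref{thm:pres} determine all k-matrices and the Lie algebra that each of them presents. Outside type $A_1^{(1)}$ we have not decided when two inequivalent data give abstractly isomorphic algebras. Theorem \ref{thm:sl2} shows that this happens often.

Two extensions are not treated here. One is to the Belavin-Drinfeld r-matrices attached to nontrivial triples, for which $L^\vee$ has to be changed. The other is to the quantum reflection equation. Theorem \ref{thm:class} lists all possible classical limits in $\Aut(\g)$ of its solutions. One may ask whether the moves (M1)--(M3) have quantum analogs that relate the triangular K-matrices of \cite{RV1} to those of quantum symmetric pairs.

\end{document}
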